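\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\HZ}{\textup{(HZ)}}
\newcommand{\IM}{\textup{(IM)}}

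\begin{document}

\title[The Galois height zero theorem]{A short proof of the Galois height zero theorem for principal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Moret\'o, Rizo and Souza proved that Brauer's height zero conjecture for the principal $p$-block remains true when one tests only the characters fixed by a certain group of Galois automorphisms. We give a simpler deduction of their theorem from earlier results on almost simple groups. It avoids the classifications of $p$-exceptional linear groups, of $p$-concealed permutation groups and of transitive linear groups. The same induction yields the exact form of the corresponding It\^o--Michler theorem.
\end{abstract}

\maketitle

\section{Introduction}

Since Navarro's refinement \cite{N04} of the McKay conjecture, it has been natural to ask how a local-global statement interacts with Galois automorphisms. Brauer's Height Zero Conjecture, now a theorem \cite{MNST}, is one such statement. Its principal block case, due to Malle and Navarro \cite{MN21}, detects abelian Sylow $p$-subgroups of a finite group $G$ from the character degrees in the principal $p$-block $B_0(G)$. For $p=2$, the same authors showed in \cite{MN23} that the characters fixed by one particular Galois automorphism are enough.

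For any prime $p$, let $\cJ$ be the group of those $\sigma\in\operatorname{Gal}(\QQ^{\mathrm{ab}}/\QQ)$ that satisfy $\sigma^p=1$ and fix every root of unity of $p$-power order. A subscript $\cJ$ on a set of characters selects its $\cJ$-invariant members. Malle, Moret\'o, Rizo and Schaeffer Fry \cite{MMRSF} conjectured the following result. They proved it for almost simple groups, and for groups without certain composition factors of small Lie rank. The general case is due to Moret\'o, Rizo and Souza \cite{MRS}.

\begin{thmA}
Let $p$ be a prime and $G$ a finite group. If $p$ divides the degree of no character in $\Irr_\cJ(B_0(G))$, then the Sylow $p$-subgroups of $G$ are abelian.
\end{thmA}

The reduction in \cite{MN21} applies the It\^o--Michler theorem to quotients such as $G/\bC_G(N)$, where $N$ is a minimal normal $p$-subgroup. The difficulty in Theorem A is that the It\^o--Michler theorem fails for $\cJ$-invariant characters. In \cite{MRS} this is overcome by going through the classifications of $p$-exceptional linear groups and of $p$-concealed permutation groups \cite{GLPST}, and through Hering's list of transitive linear groups \cite[Appendix 1]{Lie}.

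We return to the plan of \cite{MN21} and prove a statement that is better suited to induction: under suitable hypotheses, $G$ induces only inner automorphisms on a minimal normal subgroup (Theorem \ref{inner}). In the inductive step, the group whose orbits matter is then already a direct product of simple groups of Lie rank one, and these orbits can be studied by hand. None of the three classifications above is needed. We also dispense with the separate cases of $p=2$, of $p$-solvable groups and of quasi-simple groups, with the case-by-case construction of characters in \cite[Lemma 7]{MRS}, and with the computer calculations of \cite{MRS}.

The proof still depends on the Classification of Finite Simple Groups. It does so through Schreier's conjecture and through Theorems \ref{as} and \ref{abel} below, which concern almost simple groups and are also inputs to \cite{MRS}.

Our induction determines exactly how far the It\^o--Michler theorem fails.

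\begin{thmB}
Let $p$ be a prime and $G$ a finite group. All characters in $\Irr_\cJ(G)$ have $p'$-degree if and only if $\bO^{p'}(G)$ is the direct product of an abelian $p$-group and of non-abelian simple groups $S$ for which all characters in $\Irr_\cJ(S)$ have $p'$-degree.
\end{thmB}

This sharpens \cite[Theorem B]{MRS}, where $\bO_{p'}(\bO^{p'}(G))$ is shown to be solvable; we find that it is trivial. A statement of the same kind for a single Galois automorphism appears in \cite{Gr25}, on which see \cite[Section 4]{MRS}.

\section{Preliminary results}

All groups are finite and the prime $p$ is fixed. We name the two conditions on a group $G$ that concern us:
\begin{itemize}
\item[\HZ] every character in $\Irr_\cJ(B_0(G))$ has $p'$-degree;
\item[\IM] every character in $\Irr_\cJ(G)$ has $p'$-degree.
\end{itemize}
Both pass to quotients. The orbits of $\cJ$ on $\Irr(G)$ have $p$-power size. If $r$ is a prime with $r\not\equiv1\pmod p$, then $\cJ$ fixes all roots of unity of $r$-power order. This holds by definition for $r=p$, and otherwise because $p\nmid r(r-1)$.

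We write $\bF^*(G)=\bF(G)\bE(G)$ for the generalized Fitting subgroup. Recall that $G=\bF^*(G)$ if and only if $G$ induces only inner automorphisms on each of its chief factors \cite[Section X.13]{HB}.

We first quote three results.

\begin{thm}\label{as}
Let $G=\bO^{p'}(G)$ be almost simple with socle $S$.
\begin{enumerate}
\item[(a)] If $G$ satisfies \HZ, then its Sylow $p$-subgroups are abelian.
\item[(b)] If $G/S$ is a $p$-group and $G$ satisfies \IM, then $p$ is odd, $p$ divides $|S|$, and one of the following holds:
\begin{enumerate}
\item[(1)] $S=\Sz(q)$, $p\mid q^2+1$, and every prime divisor of $q-1$ is $1$ modulo $p$;
\item[(2)] $S=\PSL_2(q)$, $p\mid q-\epsilon$ with $\epsilon=\pm1$, and every prime divisor of $(q+\epsilon)/\gcd(2,q+\epsilon)$ is $1$ modulo $p$;
\item[(3)] $S=\PSU_3(q)$, $q$ is an odd power of $2$, and $p=3$;
\item[(4)] $S=\PSL_4(q)$, $q$ is even, $p=3$, and every prime divisor of $q^2+1$ is $1$ modulo $p$;
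\item[(5)] $S=\PSU_4(q)$, $p\mid q-1$, and every odd prime divisor of $q^2+1$ is $1$ modulo $p$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
See \cite[Theorems 2.17 and 2.8]{MMRSF}; part (b) is Theorem 2.7 with Proposition 2.4 in the arXiv version. The finite Galois group used there fixes the same characters as $\cJ$, by \cite[Lemma 2.1]{MMRSF}. We have left out of (b) some further conclusions that we do not need.
\end{proof}

\begin{thm}\label{abel}
Let $G=\bO^{p'}(G)$ be almost simple, with socle of order divisible by $p$. If the Sylow $p$-subgroups of $G$ are abelian, then $G$ is simple.
\end{thm}

\begin{proof}
Apply the known description of groups with abelian Sylow $p$-subgroups, as stated in \cite[Theorem 4.1]{MMR}.
\end{proof}

\begin{lem}\label{quot}
Let $C\unlhd G$ and $Q\in\Syl_p(C)$. If $\bC_G(Q)\le C$, then $\Irr(G/C)\subseteq\Irr(B_0(G))$.
\end{lem}

\begin{proof}
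See \cite[Lemma 4.2]{MMR}.
\end{proof}

The next count is our source of invariant characters. Without blocks, it is the argument of \cite[Proposition 2.3]{Gr23} and \cite[Lemma 2.1]{NT19}. To reach the principal block we sum over $p$-regular elements, a classical device (compare \cite{Mu}).

\begin{lem}\label{count}
Let $X\le G$, $\psi\in\Irr(X)$ and $n=\psi^G(1)_p$. Suppose that $\psi^G$ is $\cJ$-invariant and that $n$ divides the degree of each of its irreducible constituents. Then $\psi^G$ has a constituent $\chi\in\Irr_\cJ(G)$ with $\chi(1)_p=n$. If $\psi$ lies in $B_0(X)$, then $\chi$ can be chosen in $B_0(G)$.
\end{lem}

\begin{proof}
In the sum $\psi^G(1)=\sum_\chi[\psi^G,\chi]\chi(1)$, the terms are multiples of $n$ and are constant on $\cJ$-orbits. The total is not a multiple of $pn$, so the term of some $\cJ$-invariant $\chi$ is not a multiple of $pn$. This proves the first assertion.

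Let $G^0$ be the set of $p$-regular elements of $G$. If $P\in\Syl_p(G)$, then the fixed points of $P$ on $G^0$ form the group $\bO_{p'}(\bC_G(P))$, so $p\nmid|G^0|$. For a character $\alpha$ of $G$, put $w(\alpha)=\sum_{g\in G^0}\alpha(g)$. This is a rational integer, and it is the same for all Galois conjugates of $\alpha$. If $\chi\in\Irr(G)$ is not in $B_0(G)$, then $w(\chi)=0$ by \cite[Theorem 3.19]{N98}. If $\chi$ is in $B_0(G)$, then comparing the central characters of $\chi$ and $1_G$ shows that $w(\chi)/\chi(1)$ is an integer congruent to $|G^0|$ modulo $p$. Hence $w(\chi)_p=\chi(1)_p$.

The same remarks apply to $X$. So if $\psi$ lies in $B_0(X)$, then
\[
\sum_{\chi\in\Irr(B_0(G))}[\psi^G,\chi]\,w(\chi)=w(\psi^G)=|G:X|\,w(\psi)
\]
has $p$-part $n$, and the argument of the first paragraph applies to this sum.
\end{proof}

The following consequence combines variants of \cite[Lemma 3.2]{MMRSF}, \cite[Lemma 2.4]{Gr23} and \cite[Lemma 9 and Section 3, Step 5]{MRS}. As usual, $o(\theta)$ is the determinantal order of $\theta$.

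\begin{lem}\label{lift}
Let $N\unlhd G$, $\theta\in\Irr(N)$ and $X/N\in\Syl_p(G_\theta/N)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $N$ is a $p$-group;
\item[(b)] $\theta$ has a $\cJ$-invariant extension to $X$;
\item[(c)] $p\nmid\theta(1)o(\theta)$, and $\theta^\sigma$ is $G$-conjugate to $\theta$ for every $\sigma\in\cJ$.
\end{enumerate}
Then some $\chi\in\Irr_\cJ(G)$ lies over $\theta$, and so has degree divisible by $|G:G_\theta|\theta(1)$. If $\theta$ lies in $B_0(N)$, then $\chi$ can be chosen in $B_0(G)$.
\end{lem}

\begin{proof}
We choose $\psi$ of least degree in $\Irr(X|\theta)$ so that $\psi^G$ is $\cJ$-invariant. In case (a) any $\psi$ of least degree will do, since $X$ is a $p$-group. In case (b) take the given extension. In case (c) take the unique extension with $p\nmid o(\psi)$ \cite[Corollary 6.28]{Is}. If $\theta^\sigma=\theta^g$, then $g$ normalizes $G_\theta$, and by Sylow's theorem we may choose $g$ to normalize $X$. Uniqueness gives $\psi^\sigma=\psi^g$, so $\sigma$ fixes $\psi^G$.

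Every degree in $\Irr(X|\theta)$ is $\theta(1)$ times a power of $p$, and hence is a multiple of $\psi(1)$. By restriction, $\psi(1)$ divides every degree in $\Irr(G_\theta|\theta)$. By the Clifford correspondence, $|G:G_\theta|\psi(1)$ divides every degree in $\Irr(G|\theta)$, and the $p$-part of this number is $\psi^G(1)_p$. Finally, if $\theta$ lies in $B_0(N)$, then $\psi$ lies in $B_0(X)$ by \cite[Corollary 9.6]{N98}. Now apply Lemma \ref{count}.
\end{proof}

Taking $X=N=\bO^{p'}(G)$ in (b), we see that \HZ\ and \IM\ both pass from $G$ to $\bO^{p'}(G)$.

We now describe the groups that the induction will produce.

\begin{lem}\label{list}
Let $H\ne1$ satisfy \IM, with $H=\bO^{p'}(H)=\bF^*(H)$ and $\bO_p(H)=1$. Then $p$ is odd and $H$ is a direct product of simple groups, each of one of the following types:
\begin{enumerate}
\item[(I)] $\PSL_2(q)$, $\Sz(q)$ or $\PSU_3(q)$, where $q=2^f$ with $f\ge3$ odd, and $p$ divides $q+1$, $q^2+1$ or $q^2-q+1$, respectively;
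\item[(II)] $\PSL_2(q)$ with $q\equiv1\pmod{4p}$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\bF(H)$ is a $p'$-group, $H$ is the central product of its components. Let $L$ be one of them. Then $S=L/\bZ(L)$ is a quotient of $H$, so $p$ is odd and $S$ is listed in Theorem \ref{as}(b).

Cases (1) and (3) are of type (I). In case (2) we have $q+\epsilon\equiv2\epsilon\pmod p$. If $q$ is even, then $2\epsilon\equiv1\pmod p$, so $\epsilon=-1$, $p=3$ and $S$ is of type (I). If $q$ is odd, then $(q+\epsilon)/2$ is odd and is $1$ modulo $p$, so $\epsilon=1$ and $S$ is of type (II). Case (4), and case (5) with $q$ even, cannot occur because $q^2+1\equiv2\pmod p$.

Consider case (5) with $q$ odd. Choose a $2$-element $a\in\FF_{q^2}^\times$ with $a^{q-1}=-1$, and let $s\in\SU_4(q)$ be semisimple with eigenvalues $1,-1,a,a^{-q}$. Its centralizer in the self-dual group $\GU_4(q)$ lies in $\GU_1(q)^2\times\GU_2(q)$, whose index is a multiple of $q-1$. So the semisimple character $\chi_s$ of $\GU_4(q)$ has degree divisible by $p$ \cite[Theorem 2.6.11]{GM}. It is trivial on the center, since $\det s=1$. It is $\cJ$-invariant, being a rational combination of Deligne--Lusztig characters attached to linear characters of $2$-power order. Since $\SU_4(q)\bZ(\GU_4(q))$ has index dividing $4$, the restriction of $\chi_s$ to $\SU_4(q)$ has $1$, $2$ or $4$ distinct constituents, all of degree divisible by $p$. One of them is fixed by $\cJ$, contrary to \IM\ for $S$.

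It remains to show that the $p'$-group $\bZ(L)$ is trivial. The conditions in case (1) exclude $\Sz(8)$. Hence the Schur multiplier of $S$ is a $p$-group in type (I), while it has order $2$ in type (II) \cite[Section 6.1]{GLS}. Suppose that $L=\SL_2(q)$ with $q\equiv1\pmod{4p}$. This group has exactly two irreducible characters of degree $(q-1)/2$, so both are $\cJ$-invariant. Let $\theta$ be one of them and let $Q\in\Syl_p(\bC_H(L))$. As $H=L\bC_H(L)$, Lemma \ref{lift}(b) applies to the extension $\theta\times1_Q$, and contradicts \IM\ for $H$.
\end{proof}

The next proposition takes the place of the classification theorems used in \cite{MRS}. Its proof uses the classical lists of maximal subgroups of $\PSL_2(q)$, $\PSU_3(2^f)$ and $\Sz(q)$, due to Dickson, Hartley and Suzuki; see \cite[II.8.27]{Hu} and \cite[Chapter 8]{BHR}. The covering bound \eqref{cover} is a standard tool for such questions, as in \cite{GLPST}.

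\begin{prop}\label{orbits}
Let $p$ be odd and let $L$ be a simple group of type \textup{(I)} or \textup{(II)}. Let $r$ be a prime and let $W$ be a non-trivial irreducible $\FF_rL$-module on which all orbits of $L$ have $p'$-size. Then $L=\PSL_2(q)$ is of type \textup{(II)}, $q$ is a power of $r$, and an element of order $(q+1)/2$ in $L$ fixes no non-zero vector of $W$. In particular, $r\notin\{2,p\}$.
\end{prop}

\begin{proof}
For $0\ne v\in W$, the stabilizer $L_v$ is a proper subgroup of $p'$-index.

Suppose that $L$ is of type (I). It contains an elementary abelian group of order $2^f$, and a subgroup of index $2$ in that group fixes some $v\ne0$. So $L_v$ has $2$-rank at least $f-1$. The Borel subgroups of $L$ have index divisible by $p$, and so do the stabilizers of non-isotropic points in $\PSU_3(q)$. The other maximal subgroups are torus normalizers and subfield subgroups. These have $2$-rank at most $f/3<f-1$, a contradiction.

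Thus $L$ is of type (II), and $q\ge13$. Let $A\le L$ be cyclic of order $(q+1)/2$. The only maximal subgroup containing $A$ is dihedral of order $q+1$, which is prime to $p$. Hence $\bC_W(A)=0$.

We now assume that $r\nmid q$ and seek a contradiction. Let $UT$ be a Borel subgroup, where $|U|=q$ and $T$ is cyclic of order $(q-1)/2$. Then $T$ contains some $P\in\Syl_p(L)$. Write $W=W_0\oplus W_1$, where $W_0=\bC_W(U)$ and $W_1=[W,U]$, and let $d=\dim W_1>0$. The group $T$ permutes the non-trivial linear characters of $U$ semiregularly. So over $\overline{\FF}_r$ the module $W_1$ has a basis that $T$ permutes semiregularly. It follows that $(q-1)/2$ divides $d$ and that $\dim\bC_{W_1}(P)=d/|P|\le d/3$. The fixed spaces of the $q(q+1)/2$ conjugates of $P$ cover $W$, and therefore
\begin{equation}\label{cover}
2^{(q-1)/3}\le r^{2d/3}\le|W:\bC_W(P)|\le q(q+1)/2.
\end{equation}
This forces $q<29$, so $p=3$ and $q\in\{13,25\}$. If $q=13$, then also $r^d\equiv1\pmod{13}$. Thus \eqref{cover} leaves only $(q,r,d)=(13,3,6)$ and $(25,2,12)$.

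We claim that $W_0=0$. The stabilizer of a non-zero vector of $W_0$ lies between $U$ and $UT$, so it contains $P$. Take $g\in\bN_L(T)\setminus T$. Then $W_0$ and $W_0^g$ lie in $\bC_W(P)$, and they meet trivially because $L=\langle U,U^g\rangle$. Hence $2\dim W_0\le\dim W_0+d/3$, that is, $\dim W_0\le d/3$. In both cases $|A|=d+1$ is a prime modulo which $r$ has order $d$. Since $\bC_W(A)=0$, we get $d\mid\dim W$, and the claim follows.

If $q=13$, a generator of $T$ now acts on $W$ with the determinant of a $6$-cycle, which is $-1$. This is impossible, as $L$ is perfect.

If $q=25$, let $n(v)\ge1$ be the number of Sylow $3$-subgroups of $L$ that fix $v$. We have $|W|=2^{12}$ and $|\bC_W(P)|=2^4$, so
\[
\sum_{v\ne0}(n(v)-1)=325\cdot15-4095=780.
\]
As a $U$-module, $W$ is a sum of three irreducible modules of dimension $4$, each with kernel of order $5$. So for each of the $26$ conjugates of $U$, at least $45$ non-zero vectors $v$ are fixed by a non-trivial element of that conjugate. For such a $v$, the order of $L_v$ is divisible by $15$ but not by $25$, so $L_v\cong\mathfrak A_5$ or $\mathfrak S_5$. Thus $n(v)=10$, and $L_v$ meets exactly six conjugates of $U$ non-trivially. The sum is therefore at least $9\cdot26\cdot45/6=1755$, a contradiction.
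\end{proof}

The case left open does occur: for $p=3$, the orbits of $\PSL_2(25)\cong\Omega_4^-(5)$ on $\FF_5^4$ have sizes $1$, $104$ and $130$. Our last lemma deals with it.

\begin{lem}\label{comm}
Let $q=r^f$ with $r$ an odd prime. Let $N\unlhd K$ be an elementary abelian $r$-group with $K/N\cong\SL_2(q)$ or $\PSL_2(q)$, and let $R\in\Syl_r(K)$. If $\bC_N(y)=1$ for some $r'$-element $y\in K$, then $R'=[N,R]$.
\end{lem}

\begin{proof}
View $N$ as a module for $\SL_2(q)$, identify $U=R/N$ with the upper unitriangular group, and put $k=\overline{\FF}_r$. Let $t=\operatorname{diag}(a,a^{-1})$, where $a$ generates $\FF_q^\times$. Recall (see \cite[Section 2.8]{GLS}) that the irreducible $k\SL_2(q)$-modules are
\[
M(m)=\bigotimes_{i=0}^{f-1}\operatorname{Sym}^{m_i}(k^2)^{(i)},\qquad m=\sum_{i=0}^{f-1}m_ir^i,\quad 0\le m_i<r,
\]
where $(i)$ denotes the $i$th Frobenius twist. Moreover, $M(m)/[M(m),U]$ has dimension $1$, and $t$ acts on it as $a^{-m}$.

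If all the digits $m_i$ are even, then every $r'$-element has the eigenvalue $1$ on $M(m)$. By hypothesis, such an $M(m)$ is not a composition factor of $N\otimes k$. So each eigenvalue of $t$ on $N/[N,R]$ is of the form $a^{-m}$, where $m$ has an odd digit; in particular $0<m<q-1$.

On the $\FF_r$-space $U$, the eigenvalues of $t$ are the $a^{2r^i}$ with $0\le i<f$. On $\Lambda^2U$ they are therefore the $a^{-m}$ with $m=q-1-2r^i-2r^j$ and $i<j$. The digits of these $m$ are $r-1$ and $r-3$, which are even. Hence every $t$-equivariant linear map $\Lambda^2U\to N/[N,R]$ is zero. Taking commutators in $R/[N,R]$ defines such a map, so this group is abelian.
\end{proof}

\section{Proof of Theorem A}

Both main theorems follow from the next statement.

\begin{thm}\label{inner}
Let $G=\bO^{p'}(G)$ satisfy \HZ, and let $N$ be a minimal normal subgroup of $G$. If $p\nmid|N|$, assume also that $G$ satisfies \IM. Then $G=N\bC_G(N)$.
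\end{thm}

\begin{proof}
Let $G$ be a counterexample of least order. Applying the theorem to the chief factors of a smaller group, we obtain:
\begin{equation}\label{ind}
\text{if a proper quotient $H$ of $G$ satisfies \IM, then $H=\bF^*(H)$.}
\end{equation}

\medskip
\textit{Step 1. $N$ is not a non-abelian simple group.}
\medskip

Otherwise $G/\bC_G(N)$ is almost simple and not simple. By Theorems \ref{as}(a) and \ref{abel}, we have $p\nmid|N|$, so $G$ satisfies \IM. The group $G/N\bC_G(N)$ is solvable by Schreier's conjecture, and so nilpotent by \eqref{ind}. As $G=\bO^{p'}(G)$, it is a $p$-group. Now Theorem \ref{as}(b) gives $p\mid|N|$, a contradiction.

\medskip
We attach to $N$ a prime $r$ and an $\FF_rG$-module $V$. If $N$ is an elementary abelian $r$-group, let $V=\Irr(N)$. If $N$ is non-abelian, let $r=2$ and let $V$ be the set of all sets of simple factors of $N$, with symmetric difference as addition. Let $C\ge N$ be the kernel of the action of $G$ on $V$, and put $H=G/C$. By Step 1 and the choice of $G$, we have $H\ne1$.

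\medskip
\textit{Step 2. $H$ satisfies \IM, and so $H=\bF^*(H)$.}
\medskip

This is clear if $p\nmid|N|$. Otherwise, let $Q\in\Syl_p(C)$. If $N$ is abelian, then $N\le Q$. If not, then $Q$ meets every simple factor of $N$ non-trivially. In both cases $\bC_G(Q)\le C$, and we apply Lemma \ref{quot} and \eqref{ind}.

\medskip
\textit{Step 3. We have $r\not\equiv1\pmod p$, and all orbits of $H$ on $V$ have $p'$-size.}
\medskip

Suppose that $r\equiv1\pmod p$, so that $N$ is an abelian $p'$-group. We use an eigenvector, as in \cite{Gr23} and, for $p=2$, in \cite{DNT}. An element $x\in H$ of order $p$ is diagonalizable on $V$. So there is $1_N\ne\lambda\in V$ with $\lambda^x=\lambda^c$, where $c$ has order $p$ modulo $r$. Every $\cJ$-conjugate of $\lambda$ has the form $\lambda^{c^i}=\lambda^{x^i}$, so $p\nmid|H:H_\lambda|$ by Lemma \ref{lift}(c) and \IM. But $x$ normalizes $H_\lambda=H_{\lambda^c}$ and does not lie in it, a contradiction.

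If $N$ is abelian, it follows that every $\lambda\in V$ is $\cJ$-invariant. Then $p\nmid|G:G_\lambda|$, by Lemma \ref{lift}(a) and \HZ\ if $r=p$, and by Lemma \ref{lift}(c) and \IM\ if $r\ne p$.

Let $N$ be non-abelian, and let $S$ be a simple factor of $N$. Let $X$ be a Sylow $p$-subgroup of $S$ if $p\mid|S|$, and a Sylow $2$-subgroup otherwise. If $\psi\ne1_X$ is a linear character of $X$, then $\psi^S$ is $\cJ$-invariant, has $p'$-degree and does not contain $1_S$. So Lemma \ref{count} gives $1_S\ne\varphi_S\in\Irr_\cJ(S)$ of $p'$-degree, lying in $B_0(S)$ if $p\mid|S|$. Given $\Gamma\in V$, we follow \cite[Lemma 10]{MRS} and let $\theta\in\Irr(N)$ have the factor $\varphi_S$ for $S\in\Gamma$ and the factor $1_S$ for $S\notin\Gamma$. Since $N$ is perfect, $o(\theta)=1$. Lemma \ref{lift}(c) and our hypotheses give $p\nmid|G:G_\theta|$. As $G_\theta$ stabilizes $\Gamma$, the orbit of $\Gamma$ has $p'$-size.

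\medskip
\textit{Step 4. The final contradiction.}
\medskip

By Step 3, every normal subgroup of $H$ has orbits of $p'$-size on $V$, and hence on each of its composition factors in $V$. In particular $\bO_p(H)=1$, so Lemma \ref{list} applies to $H$. A simple direct factor $L$ of $H$ is not an $r$-group, so it has a non-trivial composition factor in $V$. By Proposition \ref{orbits}, $L=\PSL_2(q)$, where $q\equiv1\pmod{4p}$ is a power of $r$, and $r\notin\{2,p\}$. Thus $N$ is an abelian $p'$-group and $G$ satisfies \IM.

Now $V$ is a faithful irreducible $H$-module. By Clifford's theorem it is a sum of non-trivial irreducible $L$-modules. By Proposition \ref{orbits} again, an element of order $(q+1)/2$ in $L$ has no non-trivial fixed point on $V$, and hence none on $N$. By \eqref{ind} we have $G/N=\bF^*(G/N)$, so $L$ is the image of a component $K/N\unlhd G/N$. This component is $\SL_2(q)$ or $\PSL_2(q)$. If $R\in\Syl_r(K)$, then Lemma \ref{comm} gives $R'=[N,R]<N$.

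Choose $1_N\ne\lambda\in\Irr(N/R')$. Then $K_\lambda$ is a proper subgroup of $K$ that contains $R$ and has $p'$-index. So $K_\lambda/N$ lies in the Borel subgroup $\bN_K(R)/N$. It follows that $K_\lambda/R$ is cyclic, and that a Sylow $p$-subgroup $Q$ of $K_\lambda$ fixes no non-trivial character of $R/N$. Both $R$ and $RQ$ are characteristic in $K_\lambda$, and hence normal in $G_\lambda$.

The character $\lambda$ has $q$ extensions to $R$. Any two differ by a character of $R/N$, so $Q$ fixes at most one of them. Let $\mu$ be an extension that $Q$ does not fix. Its orbit under $RQ$, and therefore under $G_\lambda$, has size divisible by $p$. Also $\mu$ is $\cJ$-invariant, because $r\not\equiv1\pmod p$. By Lemma \ref{lift}(c), some $\tau\in\Irr_\cJ(G_\lambda)$ lies over $\mu$, and $p\mid\tau(1)$. By the Clifford correspondence, $\tau^G\in\Irr_\cJ(G)$. This contradicts \IM.
\end{proof}

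The treatment of a central subgroup in the proof below is adapted from \cite[Theorem 2.1]{MN21}.

\begin{thmA}
If $G$ satisfies \HZ\ and $P\in\Syl_p(G)$, then $P$ is abelian.
\end{thmA}

\begin{proof}
Let $G$ be a counterexample of least order. Since \HZ\ passes to $\bO^{p'}(G)$, we have $G=\bO^{p'}(G)$. Since it passes to quotients, every non-trivial normal subgroup of $G$ contains $P'\ne1$. So $G$ has a unique minimal normal subgroup $N$, and $p\mid|N|$. By Theorem \ref{inner}, $G=N\bC_G(N)$.

If $N$ is non-abelian, then $\bC_G(N)=1$ and $G=N$ is simple, contrary to Theorem \ref{as}(a). Hence $N$ is central of order $p$, and $N=P'$. Let $1_N\ne\lambda\in\Irr(N)$. By Lemma \ref{lift}(a), some $\chi\in\Irr_\cJ(B_0(G))$ lies over $\lambda$. As $p\nmid\chi(1)$, the restriction $\chi_P$ has a linear constituent. This constituent restricts to $\lambda$ on $N=P'$, which is absurd.
\end{proof}

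\section{Proof of Theorem B}

In the notation of Section 2, the statement reads as follows.

\begin{thmB}
A group $G$ satisfies \IM\ if and only if $\bO^{p'}(G)$ is the direct product of an abelian $p$-group and of (possibly no) non-abelian simple groups satisfying \IM.
\end{thmB}

\begin{proof}
Put $M=\bO^{p'}(G)$, and suppose that $G$ satisfies \IM. Then so does $M$, and Theorem \ref{inner}, applied to the quotients of $M$, gives $M=\bF^*(M)$. Let $E=\bE(M)$. The nilpotent group $M/E$ is a $p$-group, so $M=\bO_p(M)E$. By Theorem A, the Sylow $p$-subgroups of $M$ are abelian. As $E$ is perfect, transfer gives $p\nmid|\bZ(E)|$ \cite[Theorem 5.3]{FGT}. Thus $M=\bO_p(M)\times E$. By Lemma \ref{list}, $E$ is trivial or a direct product of simple groups. These satisfy \IM, being quotients of $M$.

Conversely, suppose that $M$ is a direct product as stated. An irreducible character of a direct product is $\cJ$-invariant only if all its factors are, so $M$ satisfies \IM. Let $\chi\in\Irr_\cJ(G)$. The number of distinct irreducible constituents of $\chi_M$ divides $|G:M|$, so $\cJ$ fixes one of them, say $\theta$. Then $p\nmid\theta(1)$, and $\chi(1)/\theta(1)$ divides $|G:M|$. Hence $p\nmid\chi(1)$.
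\end{proof}

By Lemma \ref{list}, the simple factors in Theorem B are of type (I) or (II), and there are none when $p=2$.

\end{document}
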